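\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oR}{\overline R}
\newcommand{\oD}{\overline D}
\newcommand{\oT}{\overline\Theta}

\begin{document}

\title[Hook monotonicity of Kronecker coefficients]{On the growth of Kronecker coefficients along the first hook}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E10, 20C30; Secondary 17B10}
\keywords{Kronecker coefficients, monotonicity, extreme components}

\begin{abstract}
We show that a Kronecker coefficient does not decrease when a node is added to the first row and another to the first column of each of its three partitions. This proves the monotonicity conjecture of Briand, Rattan and Rosas, and it determines all monotone ways of extending the three first hooks. We also give a short counterexample to a log-concavity conjecture of Gui on reduced Kronecker coefficients.
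\end{abstract}

\maketitle

\section{Introduction}

Let $[\la]$ be the irreducible character of $S_n$ labelled by $\la\vdash n$. The Kronecker coefficient $g(\la,\mu,\nu)$ is the multiplicity of $[\la]$ in $[\mu]\cdot[\nu]$. No positive formula is known for these numbers in general, and general inequalities between them are scarce.

Murnaghan \cite{Mu} observed that the coefficients stabilize as the three first rows grow, and Brion \cite{Br} proved that they increase weakly on the way. Brion's inequality is a case of the semigroup property \cite{CHM,Ma}, which comes from multiplying highest weight vectors in a polynomial ring.

Briand, Rattan and Rosas \cite{BRR} let first rows and first columns grow together. For a nonempty partition $\la$, write $\la\oplus(i|j)$ for the partition obtained by adding $i$ nodes to its first row and $j$ nodes to its first column. They proved a stability theorem for these operations and conjectured a corresponding monotonicity. Brion's inequality, combined with conjugation of two partitions, gives the cases of the conjecture in which the total number of nodes added to the three columns is even. They reduced the odd cases to one inequality, which they supported by computer calculations. To our knowledge it has remained open. It is our main result.

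\begin{theorem}\label{thm:step}
For all partitions $\la,\mu,\nu$ of $n\ge1$ we have
$$g(\la,\mu,\nu)\le g\big(\la\oplus(1|1),\ \mu\oplus(1|1),\ \nu\oplus(1|1)\big).$$
\end{theorem}

The full conjecture follows, and its hypotheses cannot be weakened.

\begin{theorem}\label{thm:class}
Let $m,a,b,c$ be integers with $0\le a,b,c\le m$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $n\geq 1$ and all $\la,\mu,\nu\vdash n$,
$$g(\la,\mu,\nu)\le g\big(\la\oplus(m-a|a),\ \mu\oplus(m-b|b),\ \nu\oplus(m-c|c)\big).$$
\item[(ii)] $|a-b|\le c\le a+b$ and $a+b+c\le 2m$.
\end{enumerate}
\end{theorem}

Our approach is loosely analogous to the method of Bessenrodt and van Willigenburg \cite{BvW}. They use Dvir's recursion \cite{Dv} to strip off a first row or a first column, after which the extreme and almost extreme components of a product can be computed. We strip off a first row and a first column simultaneously, at the level of highest weight vectors, and then compute with the extreme terms of what remains.

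Highest weight vectors that record both the row and the column lie in a superalgebra. The vector for the triple $((2,1),(2,1),(2,1))$ has square zero, so the usual multiplication argument fails. We use a differential operator instead, and show that its square is triangular on extreme terms, with nonzero diagonal.

Extreme components also decide a second conjectured inequality. The reduced Kronecker coefficient $\bar g(\alpha,\beta,\gamma)$ is the value of $g(\alpha[n],\beta[n],\gamma[n])$ for large $n$, where $\alpha[n]=(n-|\alpha|,\alpha_1,\alpha_2,\dots)$. Gui \cite{Gui} conjectured that $\bar g(\alpha,\beta,\gamma)\le\bar g(\kappa,\kappa,\gamma)$ whenever $\kappa=\frac12(\alpha+\beta)$ is a partition.

\begin{proposition}\label{prop:gui}
For $\alpha=(5^2,1^2)$, $\beta=(3^4)$, $\kappa=(4^2,2^2)$ and $\gamma=(1^{16})$ we have $\bar g(\alpha,\beta,\gamma)=1$ and $\bar g(\kappa,\kappa,\gamma)=0$.
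\end{proposition}

Section~\ref{sec:prelim} fixes notation and recalls the results we need. In Section~\ref{sec:strip} we carry out the removal of the first hook. Section~\ref{sec:ops} introduces two special operators, and Section~\ref{sec:key} contains the key computation on extreme terms. The results above are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $\la'$ for the conjugate of $\la$, $\ell(\la)$ for its length, and $\mu\cap\nu$ for the intersection of two diagrams. The coefficient $g(\la,\mu,\nu)$ is symmetric in its arguments and is unchanged when two of them are conjugated.

\begin{theorem}[\cite{CM,Dv}]\label{thm:dvir}
Let $\la,\mu,\nu\vdash n$. If $g(\la,\mu,\nu)>0$, then $\ell(\la)\le|\mu\cap\nu'|$ and $\la_1\le|\mu\cap\nu|$. If $\ell(\la)=|\mu\cap\nu'|$, then
$$g(\la,\mu,\nu)=\big\langle[\mu/(\mu\cap\nu')]\cdot[\nu/(\mu'\cap\nu)],\,[\bar\la]\big\rangle,$$
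where $\bar\la$ is $\la$ without its first column.
\end{theorem}

Fix $n\geq1$ and $N\ge n+2$. Let $V$ be the complex superspace with basis $e_0,\dots,e_N$ in which $e_1$ is odd and all other $e_i$ are even. The parity of $e_i$ is denoted by $|i|$. The group $S_k$ permutes the factors of $V^{\otimes k}$, with a sign whenever two odd vectors are interchanged. This action commutes with that of the Lie superalgebra $\mathfrak{gl}(V)$. The matrix units $E_{ij}$ with $i<j$ are the \emph{raising operators}; they are generated by the $E_{i,i+1}$.

\begin{theorem}[\cite{BR,Se}; see \cite{CW}, Chapters 2 and 3]\label{thm:sw}
For $1\le k\le N$ we have $V^{\otimes k}\cong\bigoplus_{\la\vdash k}S^\la\otimes V_\la$, where $S^\la$ affords $[\la]$ and $V_\la$ is an irreducible $\mathfrak{gl}(V)$-module. The vectors of $V_\la$ killed by all raising operators form a line, of weight
$$w(\la)=\la_1\varepsilon_0+(\la_1'-1)\varepsilon_1+\sum_{i=2}^{\ell(\la)}(\la_i-1)\varepsilon_i.$$
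\end{theorem}

Note that $w(\la\oplus(1|1))=w(\la)+\varepsilon_0+\varepsilon_1$.

Let $R$ be the algebra generated by variables $x_{abc}$, $0\le a,b,c\le N$, of \emph{parity} $(|a|,|b|,|c|)\in(\Z/2)^3$, subject to
$$yz=(-1)^{\langle\pi,\rho\rangle}zy\qquad\text{for $y,z$ of parities $\pi,\rho$}.$$
Here $\langle\ ,\ \rangle$ is the standard bilinear form. A basis of $R$ consists of the ordered monomials in which each variable with $|a|+|b|+|c|$ odd occurs at most once.

A \emph{derivation} $\delta$ of parity $\pi$ shifts parities by $\pi$ and satisfies
$$\delta(yz)=\delta(y)z+(-1)^{\langle\pi,\rho\rangle}y\,\delta(z)\qquad\text{for $y$ of parity $\rho$.}$$
It is determined by its values on the variables, which may be prescribed freely subject to parity. Left multiples and graded commutators of derivations are again derivations. For a variable $y$, let $\partial_y$ be the derivation sending $y$ to $1$ and the other variables to $0$. Then $\partial_yf=0$ if and only if $y$ does not occur in $f$.

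The degree $k$ part $R_k$ is the space of coinvariants of $S_k$ acting diagonally on $V^{\otimes k}\otimes V^{\otimes k}\otimes V^{\otimes k}$. The monomial $x_{a_1b_1c_1}\cdots x_{a_kb_kc_k}$ is the class of the three words $(a_i)$, $(b_i)$, $(c_i)$. The three copies of $\mathfrak{gl}(V)$ act by derivations $E^A_{ij},E^B_{ij},E^C_{ij}$, where for example
$$E^A_{ij}=\sum_{b,c}x_{ibc}\,\partial_{x_{jbc}}.$$
Let $H(\la,\mu,\nu)\subseteq R$ be the space of elements of weight $(w(\la),w(\mu),w(\nu))$ that are killed by the raising operators of all three copies. By Theorem~\ref{thm:sw},
\begin{equation}\label{eq:dim}
\dim H(\la,\mu,\nu)=g(\la,\mu,\nu)
\end{equation}
for partitions of size at most $N$. From now on we fix $\la,\mu,\nu\vdash n$ and put
$$H=H(\la,\mu,\nu),\qquad H^+=H\big(\la\oplus(1|1),\mu\oplus(1|1),\nu\oplus(1|1)\big).$$

\section{Removing the first hook}\label{sec:strip}

The \emph{level} of $x_{abc}$ is the number of its indices that are at least $2$. We name the variables of level $0$ as follows:
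\begin{gather*}
x=x_{000},\qquad s_A=x_{100},\quad s_B=x_{010},\quad s_C=x_{001},\\
p=x_{011},\quad q=x_{101},\quad r=x_{110},\qquad \xi=x_{111}.
\end{gather*}
The variable $x$ is central. The variables $p,q,r$ anticommute pairwise and commute with $\xi$, and $\xi^2=0$. Hence
$$\Phi=xpqr=xqrp=xrpq$$
is central, and it is not a zero divisor. The automorphism $x_{abc}\mapsto x_{cab}$ permutes $A,B,C$ and $p,q,r$ cyclically. We refer to it as \emph{cyclic symmetry}.

Let $\oR=R/(s_A,s_B,s_C)$, and write $\bar f$ for the image of $f\in R$. We use $\equiv$ for equality in $\oR$. We call $x,p,q,r,\xi$ the \emph{corner variables}. The \emph{corner degree} of a monomial of $\oR$ is its total degree in these variables.

\begin{lemma}\label{lem:strip}
If $0\ne f\in H$, then $\bar f$ contains a monomial of positive corner degree.
\end{lemma}

\begin{proof}
Grade $R$ by total degree in $s_A,s_B,s_C$, and let $f_0$ be the lowest nonzero component of $f$. The only term of $E^A_{01}$ that lowers this degree is $x\partial_{s_A}$. Thus $\partial_{s_A}f_0=0$, and likewise for $s_B$ and $s_C$. So $f_0$ has degree $0$ in this grading, and $\bar f\ne0$.

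Suppose that no corner variable occurs in $\bar f$. As $n\ge1$, some variable does occur. Choose one of least level, say $y=x_{abc}$. By cyclic symmetry we may assume $a\ge2$. For a suitable $i\in\{0,1\}$, the variable $z=x_{ibc}$ is none of $s_A,s_B,s_C$. It has smaller level than $y$, so it does not occur in $\bar f$.

The raising operator $E^A_{ia}$ kills $s_A,s_B,s_C$. It therefore acts on $\oR$, and $E^A_{ia}\bar f=0$. But the terms of $E^A_{ia}\bar f$ that involve $z$ add up to $z\,\partial_y\bar f\ne0$, a contradiction.
\end{proof}

\section{Special operators}\label{sec:ops}

We construct two derivations of $R$, both of parity $(1,1,1)$, which map $H$ to $H^+$. For the first, put
$$F^A=E^A_{10},\qquad N^A=E^A_{00}+E^A_{11},\qquad Q_A=xp-s_Bs_C,$$
and
$$D_A=Q_AF^A-\tfrac12(F^AQ_A)N^A.$$
Define $D_B$ and $D_C$ by cyclic symmetry, and let $D=D_A+D_B+D_C$.

\begin{lemma}\label{lem:D}
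We have $D(H)\subseteq H^+$.
\end{lemma}

\begin{proof}
The element $Q_A$ has weight $(2\varepsilon_0,\varepsilon_0+\varepsilon_1,\varepsilon_0+\varepsilon_1)$. It is killed by all raising operators; for instance, $E^B_{01}Q_A=xs_C-xs_C=0$. Let $f\in H$, and write $N^Af=hf$ with $h\in\Z$. Then
$$D_Af=Q_AF^Af-\tfrac h2(F^AQ_A)f$$
has the required weight.

Each simple raising operator other than $E^A_{01}$ commutes with $F^A$ up to sign. So it kills $f$, $F^Af$, $Q_A$ and $F^AQ_A$, and hence $D_Af$. Finally, $E^A_{01}F^A+F^AE^A_{01}=N^A$ and $N^AQ_A=2Q_A$, which gives $E^A_{01}D_Af=hQ_Af-hQ_Af=0$. The same argument applies to $D_B$ and $D_C$.
\end{proof}

The second derivation $\Theta$ is defined by
\begin{equation}\label{eq:theta}
\Theta(x_{abc})=\sum_{i,j,k\in\{0,1\}}(-1)^{|a|+i+j+k+(1-i)|b|}\;x_{a,i,j}\;x_{k,b,1-j}\;x_{1-k,1-i,c}.
\end{equation}

\begin{lemma}\label{lem:theta}
The derivation $\Theta$ commutes with cyclic symmetry, and $\Theta(H)\subseteq H^+$.
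\end{lemma}

\begin{proof}
Put $\omega=e_0\otimes e_1-e_1\otimes e_0$, and define $\theta\colon V\to V^{\otimes3}$ by $\theta(v)=\omega\otimes v$. Let $\tau$ be the signed $3$-cycle that moves the last factor of $V^{\otimes3}$ to the front. Then
\begin{align*}
\tau\theta(e_a)&=\textstyle\sum_k(-1)^{k+|a|}\,e_a\otimes e_k\otimes e_{1-k},\\
-\tau^2\theta(e_b)&=\textstyle\sum_i(-1)^{i+(1-i)|b|}\,e_i\otimes e_b\otimes e_{1-i},\\
\theta(e_c)&=\textstyle\sum_j(-1)^{j}\,e_j\otimes e_{1-j}\otimes e_c.
\end{align*}
So $\Theta(x_{abc})$ is the class of $-\tau\theta(e_a)\otimes\tau^2\theta(e_b)\otimes\theta(e_c)$ in $R_3$. Applying $\tau$ to all three factors does not change this class, which proves the first claim.

The odd vector $\omega$ has weight $\varepsilon_0+\varepsilon_1$ and is killed by every raising operator $E_{ij}$. Hence $E_{ij}\theta=(-1)^{|i|+|j|}\theta E_{ij}$ for $i<j$. Thus the graded commutator of $\Theta$ with any raising operator vanishes on the variables, and so it is zero. The second claim follows.
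\end{proof}

We now pass to $\oR$. We have $Q_A\equiv xp$ and $F^AQ_A\equiv x\xi$, and similarly for $B$ and $C$. Therefore
$$D(s_A)\equiv xq\cdot r+xr\cdot q=0.$$
By cyclic symmetry, $D$ preserves the ideal $(s_A,s_B,s_C)$. The induced derivation $\oD$ of $\oR$ is given on a variable $y$ by
\begin{equation}\label{eq:Dbar}
\oD y\equiv x\,(pF^A+qF^B+rF^C)y-\tfrac12x\xi\,(N^A+N^B+N^C)y.
\end{equation}

For $\Theta$, formula \eqref{eq:theta} gives
$$\Theta(s_A)\equiv qxr-rqx=2xqr,\qquad \Theta(\xi)\equiv rpq+qrp=2pqr.$$
We therefore replace $\Theta$ by
\begin{equation}\label{eq:corr}
\Theta'=\Theta-2\big(qr\,E^A_{01}+rp\,E^B_{01}+pq\,E^C_{01}\big).
\end{equation}
This derivation agrees with $\Theta$ on $H$, is cyclically symmetric, and satisfies $\Theta'(s_A)\equiv0$. So it induces a derivation $\oT$ of $\oR$, and
\begin{equation}\label{eq:xi}
\oT\xi=2pqr-2(qrp+rpq+pqr)=-4pqr.
\end{equation}

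\section{Key results on extreme terms}\label{sec:key}

By \eqref{eq:Dbar}, $\oD$ raises the corner degree by exactly $2$. The derivation $\oT$ raises it by at most $2$. Its part $\oT_{\rm top}$ of corner degree $2$ is obtained by omitting the terms \eqref{eq:theta} on the variables of levels $2$ and $3$, while keeping the correction in \eqref{eq:corr}. We split both operators according to the change in the degree in $\xi$:
$$\oD=D_0+D_1,\qquad \oT_{\rm top}=\Theta_{-1}+\Theta_0+\Theta_1.$$
By \eqref{eq:xi}, $\Theta_{-1}=-4pqr\,\partial_\xi$.

Both $D_0$ and $\Theta_0$ kill all corner variables. For $\xi$ this follows from \eqref{eq:Dbar} and \eqref{eq:xi}. The images of $x,p,q,r$ are polynomials in the corner variables of odd total parity, so they are multiples of $\xi$. It follows that $D_0$ and $\Theta_0$ commute with left multiplication by $x,p,q,r$.

Write $\{\delta,\delta'\}=\delta\delta'+\delta'\delta$. Then
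\begin{equation}\label{eq:zero}
\Theta_{-1}^2=0,\qquad\{\Theta_{-1},D_0\}=\{\Theta_{-1},\Theta_0\}=0,
\end{equation}
because these derivations vanish on every variable. The operator we need is the derivation
$$G=\{\Theta_{-1},D_1\}+\{\Theta_0,D_0\},$$
which has parity $(0,0,0)$.

\begin{proposition}\label{prop:G}
We have $D_0^2=0$. For a variable $y$ of $\oR$ we have $Gy=e(y)\Phi y$, where
$$e(y)=\begin{cases}6&\text{if $y\in\{x,\xi\}$},\\ 2&\text{if $y\in\{p,q,r\}$ or $y$ has level $1$},\\ 0&\text{if $y$ has level $2$ or $3$},\end{cases}$$
with the following exception. For $a\ge2$,
$$Gx_{a00}=2\Phi x_{a00}+4x^2qr\,x_{a11},$$
and the cyclically symmetric formulas hold for $x_{0a0}$ and $x_{00a}$.
\end{proposition}

\begin{proof}
By \eqref{eq:Dbar}, $D_1\xi=0$, and $D_1y=-\frac12m(y)\,x\xi y$ for $y\neq\xi$. Here $m(x)=3$, $m(p)=m(q)=m(r)=1$, and $m(y)=3-l$ if $y$ has level $l\geq1$. Hence
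\begin{equation}\label{eq:first}
\begin{split}
\{\Theta_{-1},D_1\}\,y&=2m(y)\Phi y\qquad(y\ne\xi),\\
\{\Theta_{-1},D_1\}\,\xi&=D_1(-4pqr)=6\Phi\xi.
\end{split}
\end{equation}
Since $D_0$ and $\Theta_0$ kill the corner variables and the variables of level $3$, the formulas for these variables follow. It remains to compute $\{\Theta_0,D_0\}$ and $D_0^2$ on levels $1$ and $2$. By cyclic symmetry, one family on each level suffices.

\smallskip
\textbf{Level 2.} Let $y_c=x_{abc}$ with $a,b\ge2$ and $c\in\{0,1\}$. Then
$$D_0y_0=xr\,y_1,\qquad D_0y_1=0,\qquad\Theta_0y_0=0,\qquad\Theta_0y_1=-2pq\,y_0.$$
So $D_0^2y_c=0$ and $\{\Theta_0,D_0\}y_c=-2\Phi y_c$. Adding \eqref{eq:first} gives $Gy_c=0$.

\smallskip
\textbf{Level 1.} Let $u_{bc}=x_{abc}$ with $a\ge2$ and $b,c\in\{0,1\}$. Modulo $s_A,s_B,s_C$ and $\xi$, two terms of \eqref{eq:theta} survive in each case:
\begin{align*}
\Theta u_{00}&=u_{10}qx-u_{01}xr&&=xq\,u_{10}-xr\,u_{01},\\
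\Theta u_{11}&=-u_{10}pq-u_{01}rp&&=pq\,u_{10}+rp\,u_{01},\\
\Theta u_{10}&=-u_{00}pr-u_{11}rx&&=rp\,u_{00}+xr\,u_{11},\\
\Theta u_{01}&=-u_{00}qp+u_{11}xq&&=pq\,u_{00}-xq\,u_{11}.
\end{align*}
Put $U=xu_{11}-pu_{00}$ and $W_\pm=qu_{10}\pm ru_{01}$. From \eqref{eq:corr} and \eqref{eq:Dbar} we obtain
$$\begin{array}{c|cccc}
&u_{00}&u_{11}&u_{10}&u_{01}\\ \hline
\Theta_0&xW_-&-pW_-&rU&-qU\\
D_0&xW_+&0&xr\,u_{11}&xq\,u_{11}
\end{array}$$
Consequently
$$\Theta_0W_+=2qrU,\qquad D_0W_+=0,\qquad D_0W_-=2xqr\,u_{11},\qquad D_0U=-xpW_+.$$
In particular $D_0^2u_{bc}=0$. Furthermore,
\begin{align*}
\{\Theta_0,D_0\}u_{00}&=2xqrU+2x^2qr\,u_{11}=-2\Phi u_{00}+4x^2qr\,u_{11},\\
\{\Theta_0,D_0\}u_{11}&=-2xpqr\,u_{11}=-2\Phi u_{11},\\
\{\Theta_0,D_0\}u_{10}&=-xrp\,(W_-+W_+)=-2\Phi u_{10},\\
\{\Theta_0,D_0\}u_{01}&=xqp\,(W_+-W_-)=-2\Phi u_{01}.
\end{align*}
Adding the term $4\Phi u_{bc}$ from \eqref{eq:first} gives the stated formulas. Finally, $D_0^2$ is a derivation that vanishes on every variable, so it is zero.
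\end{proof}

Let $M\subseteq\oR$ be the finite-dimensional space spanned by the monomials of total degree $n$ and positive corner degree.

\begin{lemma}\label{lem:inj}
The map $G\colon M\to\oR$ is injective.
\end{lemma}

\begin{proof}
Grade $\oR$ by the total degree in the variables $x_{a00},x_{0a0},x_{00a}$ with $a\ge2$. The exceptional terms in Proposition~\ref{prop:G} lower this degree. The rest of $G$ preserves it, and multiplies a monomial $y_1\cdots y_n$ by $(e(y_1)+\dots+e(y_n))\Phi$.

For a monomial of $M$ this sum is positive, since $e\ge0$ on all variables and $e>0$ on the corner variables. Also $\Phi$ is not a zero divisor in $\oR$. So for $0\ne f\in M$, the top component of $f$ in this grading gives a nonzero component of $Gf$.
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Put $G'=\{\Theta_{-1},\Theta_1\}+\Theta_0^2$. By Lemma~\ref{lem:inj}, and since $M$ is finite-dimensional, $G+tG'$ is injective on $M$ for all but finitely many $t\in\C$. Fix such a value $t\ne0$. By Lemmas~\ref{lem:D} and~\ref{lem:theta}, $D+t\Theta$ maps $H$ to $H^+$. In view of \eqref{eq:dim}, it suffices to show that this map is injective.

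Suppose that $0\ne f\in H$ and $(D+t\Theta)f=0$. Then $(\oD+t\oT)\bar f=0$. Let $f_{\rm top}$ be the component of $\bar f$ of largest corner degree. By Lemma~\ref{lem:strip}, $0\ne f_{\rm top}\in M$. Comparing terms of largest corner degree gives $Lf_{\rm top}=0$, where $L=\oD+t\oT_{\rm top}$. Hence $L^2f_{\rm top}=0$.

By \eqref{eq:zero}, $L^2$ has no part that lowers the degree in $\xi$. Its part preserving that degree is
$$D_0^2+tG+t^2G'=t\,(G+tG').$$
So the nonzero component of $f_{\rm top}$ of least degree in $\xi$ is an element of $M$ killed by $G+tG'$. This contradicts the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume (i) and take $\la=\mu=\nu=(1)$. Then the hooks $(m+1-a,1^a)$, $(m+1-b,1^b)$, $(m+1-c,1^c)$ have a positive Kronecker coefficient. The two bounds of Theorem~\ref{thm:dvir} read
$$m+1-c\le m+1-|a-b|,\qquad c+1\le m+1-|a+b-m|.$$
Together they are equivalent to (ii).

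The converse is the reduction of \cite{BRR}, which we include for completeness. Call $(m;a,b,c)$ \emph{monotone} if (i) holds. Sums of monotone quadruples are monotone. Multiplication by $x$ is injective and preserves highest weight vectors, so $(1;0,0,0)$ is monotone; this is Brion's inequality. Conjugating two of the three partitions shows that $(1;0,1,1)$, $(1;1,0,1)$ and $(1;1,1,0)$ are monotone. By Theorem~\ref{thm:step}, so is $(2;1,1,1)$.

Assume (ii), and let $\epsilon\in\{0,1\}$ be the parity of $a+b+c$. Then $(m;a,b,c)$ is the linear combination of these five quadruples with the respective coefficients
$$\frac{2m-a-b-c-\epsilon}2,\quad\frac{b+c-a-\epsilon}2,\quad\frac{a+c-b-\epsilon}2,\quad\frac{a+b-c-\epsilon}2,\quad\epsilon.$$
By (ii), these are nonnegative integers.
\end{proof}

We finish with the counterexample. The pair $(4^2),(2^4)$ violates log-concavity for ordinary Kronecker coefficients, and we add a column of length $4$ to both partitions. The idea of passing to reduced coefficients by such padding is due to Ikenmeyer and Panova \cite{IP}. In this case Dvir's theorem gives a direct verification.

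\begin{proof}[Proof of Proposition~\ref{prop:gui}]
Let $n$ be large, and put $\mu=\alpha[n]=(n-12,5^2,1^2)$ and $\nu=\beta[n]=(n-12,3^4)$. Then $\mu\cap\nu'=(5^3,1^2)$ has $17$ nodes, and both $\mu/(\mu\cap\nu')$ and $\nu/(\mu'\cap\nu)$ are single rows. The partition $\gamma[n]=(n-16,1^{16})$ has length $17$, and removing its first column leaves a single row. So $g(\gamma[n],\mu,\nu)=1$ by Theorem~\ref{thm:dvir}.

On the other hand, $\kappa[n]\cap\kappa[n]'=(5,4,3,2,1)$ has only $15$ nodes. By the same theorem, $[\kappa[n]]^2$ has no constituent of length $17$.
\end{proof}

\end{document}
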